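\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ell}{\mathcal{E}ll}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dfl}{{\textstyle\int}}
\newcommand{\quot}{/\!\!/}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Cob}{\mathrm{Cob}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
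\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\begin{document}
\title{Elliptic deflations and a field theory\\ valued in topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gukov, Krushkal, Meier, and Pei have proposed a $(3+1)$-dimensional topological field theory with values in modules over the spectrum of topological modular forms. We prove that this theory exists, as a functor defined up to sign on all connected oriented cobordisms, and we show that neither the sign nor the connectedness can be dispensed with. We also extend the theory down to surfaces, where its values are categories of sheaves on powers of the universal oriented elliptic curve.

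The main tool is a \emph{deflation}, or transfer along a surjection of tori, modelled on the deflations which Balderrama, Davies, and Linskens study in tempered cohomology. Deflations supply the maps attached to cobordisms with nontrivial fundamental group, and they also make the module attached to a $3$-manifold canonical.

Finally, we evaluate the theory on every closed connected $4$-manifold in terms of its first homology and its intersection form, and identify the class of a positive definite even unimodular lattice with its normalized theta series.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $L$ be a lattice with a symmetric bilinear form $b$, which may be odd or degenerate. For an elliptic curve $E$, the form determines a line bundle on $L\otimes E$, whose sections are the theta functions of $L$ when $b$ is positive definite \cite{Loo}. Replacing $E$ by Lurie's universal oriented elliptic curve $\cE$ \cite{ec2} produces a module
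\[
F(L)=\Gamma(L\otimes\cE,\cL_b)
\]
over the ring spectrum $\TMF$ of topological modular forms. This is the equivariant $\TMF$ of the torus $L\otimes\mathbf{R}/\Z$, twisted by the level $b$.

Following the physical predictions of \cite{GPPV}, Gukov, Krushkal, Meier, and Pei \cite{GKMP} proposed that these modules are the state spaces of a $(3+1)$-dimensional topological field theory. By a \emph{filling} of a closed connected oriented $3$-manifold $M$ we mean a compact simply connected oriented $4$-manifold $X$ with $\partial X=M$. They give $H_2X$ its intersection form and show that a suitable suspension of $F(H_2X)$ depends, up to equivalence, only on $M$. They also attach maps to cobordisms, and elements of $\pi_*\TMF$ to unimodular forms. They present this as a construction \emph{toward} a field theory, and the problem remains to produce a functor on a cobordism category.

There are two difficulties. First, two ways of passing between the same fillings might induce different equivalences. This is a real concern: the Gluck twist acts trivially on the homology of $S^1\times S^2$, but it cannot act trivially on the associated module (Example~\ref{ex:gluck}). Second, the evident maps between the modules $F(L)$ are restrictions, and these only account for cobordisms $W$ such that $X\cup W$ is again simply connected.

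We overcome both using the central idea of Balderrama, Davies, and Linskens \cite{BDL}. They show that the equivariant theory of an oriented $\bP$-divisible group is a functor on \emph{spans} whose forward maps include surjections of finite groups. The resulting \emph{deflations} originate in pushforward functors between categories of sheaves, and are governed by base change. We need a deflation along $U(1)\to 1$. This map is not $\pi$-finite, so their theorem does not apply, but the deflation can be constructed directly. Surgery on circles in a cobordism gives a span of lattices with one surjective leg, and the cobordism acts by restriction followed by deflation. A second span of this kind compares all the fillings of $M$ with a single reference object.

\subsection{The field theory}

All manifolds are smooth, compact, and oriented. Write $\Cob$ for the category whose objects are the closed connected $3$-manifolds and whose morphisms are the diffeomorphism classes of connected cobordisms. Connected manifolds are nonempty.

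\begin{mydef}
For a stack $\mathsf{X}$, let $\cH(\mathsf{X})$ be the category with the objects of $\QCoh(\mathsf{X})$ in which a morphism $P\to Q$ is an integer $d$, its \emph{degree}, together with a homotopy class of maps $\Sigma^dP\to Q$ taken up to sign. Define $\cH(\TMF)$ from $\Mod_\TMF$ in the same way.
\end{mydef}

For a form with $b_+$ positive and $b_-$ negative eigenvalues, set $\kappa=3b_--2b_+$.

\begin{theoremalph}\label{main:tqft}
There is a functor $Z\colon\Cob^\op\to\cH(\TMF)$ with the following properties, where $W\colon M_0\to M_1$ denotes any morphism of $\Cob$.
\begin{enumerate}
\item Each filling $X$ of $M$ determines an isomorphism $Z(M)\cong\Sigma^{-\kappa(H_2X)}F(H_2X)$ of degree zero. If $X$ fills $M_0$ and $X\cup W$ is simply connected, then $Z(W)$ is restriction along $H_2X\to H_2(X\cup W)$.
\item The degree of $Z(W)$ is $\frac12\bigl(\chi(W)-5\sigma(W)+b_1(M_0)-b_1(M_1)\bigr)$.
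\item There are isomorphisms $Z(M\#M')\cong Z(M)\otimes Z(M')$, under which the connected sum $W\#W'$ of two cobordisms along arcs joining their ends acts by $Z(W)\otimes Z(W')$.
\item There is a perfect copairing $\Sigma^{b_1(M)}\TMF\to Z(M)\otimes Z(\ol M)$, under which $Z(W)$ is dual to the value of $Z$ on $W$ regarded as a cobordism $\ol M_1\to\ol M_0$.
\end{enumerate}
\end{theoremalph}

Property (1) says that $Z$ is the theory of \cite{GKMP}, up to conventions on orientations and duals. Passing to dual modules gives a covariant functor.

\begin{ex}\label{ex:handles}
The fillings $D^4$ and $D^2\times S^2$ give $Z(S^3)=\TMF$ and $Z(S^1\times S^2)=\TMF^{U(1)}$. The $3$-handle $W_3\colon S^1\times S^2\to S^3$ acts by inflation $\TMF\to\TMF^{U(1)}$, and the $1$-handle $W_1\colon S^3\to S^1\times S^2$ acts by the deflation $\TMF^{U(1)}\to\Sigma\TMF$.
\end{ex}

\subsection{Extension to surfaces}

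Since deflations exist on the level of sheaves, the construction also applies to $3$-manifolds with boundary. Let $\mathbf{Cob}$ be the bicategory of the standard closed surfaces $\Sigma_g$, connected cobordisms between them, and diffeomorphism classes of connected $4$-dimensional cobordisms with corners. Let $\mathbf{FM}$ be the bicategory of Fourier--Mukai kernels, with objects $\cE^g$, morphism categories $\cH(\cE^g\times\cE^h)$, and composition given by convolution.

\begin{theoremalph}\label{main:extended}
There is a pseudofunctor $Z\colon\mathbf{Cob}\to\mathbf{FM}$, contravariant on $2$-morphisms, which sends $\Sigma_g$ to $\cE^g$. On cobordisms from $S^2$ to $S^2$ it agrees with the functor of Theorem~\ref{main:tqft} after capping off.
\end{theoremalph}

In particular, the mapping class group of $\Sigma_g$ acts on $\QCoh(\cE^g)$ up to suspension. This is a spectral counterpart of the actions found by Mukai \cite{Muk} and Polishchuk \cite{Pol}. Both theorems concern homotopy categories, and we do not construct a functor of $\infty$-categories.

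\subsection{Values and uniqueness}

If $U$ is unimodular, then $F(U)$ is free on a generator of degree $\kappa(U)$. Restricting this generator to the zero lattice gives the class $\fd(U)\in\pi_{\kappa(U)}\TMF$ of \cite{GKMP}, defined up to sign. For a closed connected $4$-manifold $X$, write $Z(X)\in\pi_*\TMF$ for the value of $Z$ on the complement of two balls.

\begin{theoremalph}\label{main:closed}
\begin{enumerate}
\item Let $X$ be a closed connected $4$-manifold. If $b_1(X)>0$, then $Z(X)=0$. Otherwise
\[
Z(X)=\pm|H_1X|\cdot\fd(H_2X/\mathrm{torsion}).
\]
\item If $U$ is positive definite, even, and unimodular of rank $d$, then the modular form underlying $\fd(U)$ is $\pm\Theta_U/\Delta^{d/8}$, where $\Theta_U$ is the theta series of $U$.
\end{enumerate}
\end{theoremalph}

Part (2) gives the relation with theta series that is conjectured in \cite{GKMP}. The classes $\fd(U)$, and in particular the class of the hyperbolic plane, have been studied further by Li and Sun \cite{LS}. We claim no priority for the evaluation of individual classes $\fd(U)$.

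Our last result shows that Theorem~\ref{main:tqft} cannot be improved to a field theory in Atiyah's original sense. Its form is instead the one familiar from Heegaard Floer theory \cite{OS} and from non-semisimple field theories \cite{KL}.

\begin{theoremalph}\label{main:sharp}
Let $Z'\colon\Cob^\op\to\cH(\TMF)$ be a functor which agrees with $Z$ on objects, on mapping cylinders, and on cobordisms built from $2$-handles.
\begin{enumerate}
\item If $Z'$ satisfies Theorem~\ref{main:tqft}(3) for the same isomorphisms, then $Z'=Z$.
\item $Z'$ does not extend to a symmetric monoidal functor on the category of all closed $3$-manifolds and cobordisms.
\end{enumerate}
Moreover, $Z$ does not lift to the graded homotopy category of $\TMF$-modules in which $f$ and $-f$ are not identified.
\end{theoremalph}

\subsection*{Outline}
\begin{itemize}
\item In \S\ref{sec:bundles}, we make the sheaves $\cL_b$ functorial in the form $b$.
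\item In \S\ref{sec:deflations}, we introduce deflations and show that certain spans of lattices induce equivalences.
\item In \S\ref{sec:tqft}, we apply this to intersection forms and prove Theorems~\ref{main:tqft} and~\ref{main:extended}.
\item In \S\ref{sec:values}, we prove Theorems~\ref{main:closed} and~\ref{main:sharp}.
\end{itemize}

\section{Looijenga line bundles}\label{sec:bundles}

It is not enough for us to know $\cL_b$ up to equivalence, because a spectral line bundle on $\cE^d$ has many automorphisms which are the identity at the origin once $d\geq4$. After some recollections in \S\ref{ssec:recollections} and a spectral theorem of the cube in \S\ref{ssec:cube}, we single out preferred equivalences in \S\ref{ssec:functoriality}.

\subsection{Recollections on elliptic cohomology}\label{ssec:recollections}

Write $\M$ for the moduli stack of oriented elliptic curves, $p\colon\cE\to\M$ for the universal curve, $e$ for its zero section, and $\omega=\pi_2\cO_\M$. Products are taken over $\M$, and $(-)^\heartsuit$ denotes the underlying classical stack. As $\cE$ is a strict abelian group object, $L\mapsto\cE_L=L\otimes\cE$ is a functor from lattices to pointed flat relative schemes over $\M$. We use base change and the projection formula for maps between these without comment \cite[\S3.4]{sag}. We also need the following facts.

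\begin{enumerate}
\item[(R1)] The functor $\Gamma\colon\QCoh(\M)\to\Mod_\TMF$ is a symmetric monoidal equivalence \cite{MM}.
\item[(R2)] The groups $\pi_{-1}\TMF$, $\pi_{-2}\TMF$, and $\pi_{-3}\TMF$ vanish, while $\pi_0\TMF$ and $\pi_{-4}\TMF$ are torsion-free \cite[Chs.9 \& 13]{BR}. In particular $\pi_0\TMF$ is a subring of $\Z[j]$, so its only units are $\pm1$.
\item[(R3)] The module $\Gamma(\cE,\cO)=\TMF^{U(1)}$ is free on $1$ and the class $t$ of the degree-shifting transfer, which has degree $1$ \cite[Cor.1.2]{GM}.
\item[(R4)] The assignment $\bB A\mapsto\cE_A=\Hom(\widehat A,\cE)$ is a functor on the global orbit category of compact abelian Lie groups. There are contravariant functors $\Ell_A$ from finite $A$-complexes to commutative algebras in $\QCoh(\cE_A)$, taking finite colimits to limits and $A/A'$ to the pushforward of $\cO_{\cE_{A'}}$. For a torus $T$, the functor $\Ell_T$ is symmetric monoidal and commutes with pullback along any homomorphism $A\to T$. See \cite{GM} and the base change and K\"unneth theorems in \cite[\S1]{GLP}.
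\end{enumerate}

Let $\cO(-e)$ be the fiber of $\cO_\cE\to e_*\cO_\M$, with inverse $\cO(e)$. By (R4), the reduced cohomology of the representation sphere of a character $a$ is $a^*\cO(-e)$. In particular $e^*\cO(-e)\simeq\Sigma^{-2}\cO_\M$.

\begin{mydef}
A \emph{rigidification} of an invertible sheaf on $\cE_L$ is a trivialization along the zero section. Let $\Pic_*(L)$ be the homotopy groupoid of rigidified invertible sheaves on $\cE_L$, and let $\cU(L)$ be the automorphism group of its unit. Set $\cT=\Sigma^{-2}\cO(e)\in\Pic_*(\Z)$, and $\cT_a=a^*\cT$ for $a\in L^*$.
\end{mydef}

\begin{lemma}\label{lem:units}
The group $\cU(L)$ is trivial if $L$ has rank at most $3$. The group $\cU(\Z^4)$ is torsion-free, and a cyclic permutation of three coordinates acts trivially on it.
\end{lemma}
\begin{proof}
Restriction to the zero section is split, so $\cU(L)$ is the group of units of $\pi_0\Gamma(\cE_L,\cO)$ which restrict to $1$. By (R3) we have $\Gamma(\cE,\cO)=\TMF\oplus J$ with $J=\Gamma(\cO(-e))\simeq\Sigma\TMF$. By (R1) we have $\Gamma(\cE^d,\cO)=(\TMF\oplus J)^{\otimes d}$. By (R2), the augmentation ideal of $\pi_0$ is zero for $d\leq3$, and is the torsion-free group $\pi_0J^{\otimes4}\cong\pi_{-4}\TMF$ for $d=4$. A $3$-cycle acts trivially on this group. The ideal has square zero, since this may be checked rationally, where the odd generator of $J$ squares to zero. It is therefore isomorphic to $\cU(\Z^4)$.
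\end{proof}

\subsection{The theorem of the cube}\label{ssec:cube}

The next statement is implicit in \cite{GKMP}; see also \cite[\S2.3]{LY}. We include a proof, which follows Lurie's idea \cite[\S5]{survey} of descending to a projective space.

\begin{prop}\label{prop:cube}
If $a,b,c$ are the coordinates of $\Z^3$, then
\[
\cT_{a+b+c}\otimes\cT_a\otimes\cT_b\otimes\cT_c\simeq\cT_{a+b}\otimes\cT_{a+c}\otimes\cT_{b+c}.
\]
\end{prop}
\begin{proof}
Let $G=U(2)\times U(1)$, with maximal torus $T=U(1)^3$ and standard representations $V$ and $V'$ of its factors. Put $\xi=(\det V-V+1)\otimes(V'-1)$. Every complex representation of an abelian group is restricted from a torus, so by (R4) the reduced cohomology of its sphere is invertible and compatible with all pullbacks. Thus $\xi$ determines a compatible family of invertible sheaves $\cN_A$ on $\cE_A$, indexed by the maps $\bB A\to\bB G$ with $A$ abelian. We must show that $\cN_T$ is trivial.

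Let $\rho=(a+b,c)\colon\cE^3\to\cE^2$ be the map induced by $\det\times\mathrm{id}$ on $G$. The sheaf $\cN_T$ is trivial along the section $b=0$ of $\rho$, so it suffices to show that it is pulled back along $\rho$. For $\Spec C\to\cE^2$ \'etale, put
\[
\cK(C)=\lim_{\bB A\to\bB G}\Gamma(\cE_A\times_{\cE^2}\Spec C,\cN_A).
\]
This defines a sheaf of modules on $\cE^2$ with a map $\rho^*\cK\to\cN_T$. We will show that, for all sufficiently small $C$, the module $\cK(C)$ is free on one element whose image generates $\cN_T$. This implies that $\cK$ is invertible and that $\rho^*\cK\simeq\cN_T$.

Let $q\colon Y\to\bP$ be the base change to $\Spec\pi_0C$ of $(\cE^\heartsuit)^3\to\Sym^2\cE^\heartsuit\times\cE^\heartsuit$. Then $\bP$ is a $\bP^1$-bundle over $\Spec\pi_0C$, and $q$ is finite flat of degree $2$. The scheme $Y\times_\bP Y$ is the divisor $[a]+[b]$ on the elliptic curve over $Y$. It therefore consists of two copies of $Y$ glued along the Cartier divisor $D=\{a=b\}$.

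For each $\bB A\to\bB G$, the unordered pair of weights of $V$ defines a map from $(\cE_A\times_{\cE^2}\Spec C)^\heartsuit$ to $\bP$, and these maps are compatible. Given an open set $\Omega\subset\bP$ with preimages $\Omega_A$, and an orbispace $\mathsf X$ over $\bB G$, define
\[
\cN(\mathsf X;\Omega)=\lim_{\bB A\to\mathsf X}\Gamma(\Omega_A,\cN_A),
\]
and define $\cO(\mathsf X;\Omega)$ likewise. This is a sheaf in $\Omega$ and takes colimits in $\mathsf X$ to limits. For a finite $T$-complex $X$, it gives
\[
\cN(X\quot T;\Omega)\simeq\Gamma(\Omega_T,\Ell_T(X)\otimes\cN_T),
\]
as one checks on orbits. Every abelian subgroup of $G$ is conjugate into $T$. Hence $\cN(\bB G;\Omega)$ is the totalization of $\cN(\mathsf X_\bullet;\Omega)$, where $\mathsf X_k=(G/T)^k\quot T$ is the \v Cech nerve of $\bB T\to\bB G$.

Suppose $\Omega$ is affine, and write $R^k=\cO(\mathsf X_k;\Omega)$. The $T$-space $G/T$ is the sphere of the character $a-b$. Thus $R^1$ is projective of rank $2$ over $R^0$, and restriction to the two fixed points identifies $\pi_0R^1$ with the ring of pairs of functions on $q^{-1}\Omega$ which agree on $D$. The two cofaces send $f$ to $(f,f)$ and $(f,wf)$, where $w$ exchanges $a$ and $b$. So $\pi_0R^1=\pi_0R^0\otimes_{\cO_\bP(\Omega)}\pi_0R^0$, and by the K\"unneth theorem $\pi_0R^\bullet$ is the Amitsur complex of $q$ over $\Omega$.

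The displayed formula also shows that $\cN(\mathsf X_k;\Omega)$ is the base change of $\cN(\mathsf X_0;\Omega)$ along any of the vertex maps $R^0\to R^k$. Faithfully flat descent now gives a line bundle $N$ on $\bP$ with
\[
q^*N=\pi_0\cN_T,\qquad\pi_*\cN(\bB G;\Omega)=N(\Omega)\otimes_{\pi_0C}\pi_*C.
\]
By the classical theorem of the cube, $N$ has degree zero on fibers. For small $C$ we may therefore assume that $\bP=\bP^1$ and that $N$ is trivial. The Mayer--Vietoris sequence of the standard cover of $\bP^1$ then shows that $\cK(C)=\cN(\bB G;\bP)$ is free on a nowhere vanishing section of $N$.
\end{proof}

\subsection{Functoriality in the form}\label{ssec:functoriality}

The following argument adapts the theory of cubical structures \cite{Breen,AHS}.

\begin{prop}\label{prop:coherent}
There are objects $\cL_b\in\Pic_*(L)$, one for each symmetric bilinear form $b$ on each lattice $L$, with $\cL_{\langle1\rangle}=\cT$, and isomorphisms
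\[
\cL_b\otimes\cL_{b'}\cong\cL_{b+b'},\qquad f^*\cL_b\cong\cL_{f^*b},
\]
which make $b\mapsto\cL_b$ a symmetric monoidal functor on the discrete group of forms, pseudonatural in $L$.
\end{prop}
\begin{proof}
The symmetry of $\cT\otimes\cT$ is the identity by Lemma~\ref{lem:units}, so the $\cT_a$ generate a strictly commutative Picard groupoid. By \cite[\S1.4]{Del}, the assignment $[a]\mapsto\cT_a$ extends essentially uniquely to a symmetric monoidal functor $\xi\mapsto\cT_\xi$ on the additive group of the group ring $\Z[L^*]$. This is pseudonatural in $L$.

The homomorphism $[a]\mapsto a\otimes a$ from $\Z[L^*]$ to the group of symmetric bilinear forms is surjective. By Whitehead's presentation of the universal quadratic functor \cite{Wh}, its kernel $K(L)$ is generated by $[0]$, the elements $[a]-[-a]$, and the cube $I^3$ of the augmentation ideal. Let $\widetilde K(L)$ be the abelian group of pairs consisting of $\xi\in K(L)$ and a trivialization of $\cT_\xi$ in $\Pic_*(L)$. There is a natural exact sequence
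\[
0\to\cU(L)\to\widetilde K(L)\to K(L)\to0.
\]
Surjectivity follows from Proposition~\ref{prop:cube} and the equivalence $[-1]^*\cO(e)\simeq\cO(e)$, since any trivialization can be rescaled to respect rigidifications. It suffices to construct a natural additive section. Such a section identifies the sheaves $\cT_\xi$ for all $\xi$ mapping to $b$, transitively and compatibly with tensor products and pullbacks, and we take $\cL_b$ to be any one of them.

Write $x_a=[a]-[0]$. In rank at most $3$ we have $\widetilde K=K$ by Lemma~\ref{lem:units}. Pulling back from the universal cases therefore gives natural lifts $s(x_a,x_b,x_c)$ of $x_ax_bx_c$, $r(a)$ of $[a]-[-a]$, and $u$ of $[0]$. Any identity between these lifts which involves at most three variables holds as soon as it holds in $K$. In particular, $s$ extends to a natural symmetric trilinear map $I\times I\times I\to\widetilde K(L)$.

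We claim that
\[
s(x_ax_b,x_c,x_d)=s(x_bx_c,x_a,x_d).
\]
It is enough to treat the universal case $L=\Z^4$. Both sides lie in the $\cU(\Z^4)$-torsor of lifts of $x_ax_bx_cx_d$, and the cyclic permutation of $a,b,c$ carries the first to the second. By Lemma~\ref{lem:units} this permutation acts on the torsor by a translation. The translation has order dividing $3$, and so is zero. This proves the claim.

Thus $s$ is balanced over $\Z[L^*]$ and factors through $\Sym^3_{\Z[L^*]}(I)$. As $I$ is generated by a regular sequence, this symmetric power is $I^3$, and we obtain a section $s$ over $I^3$. The function $r$ is additive modulo $s(I^3)$, as this is an identity in two variables. Every element of the subgroup generated by our lifts can therefore be written $mu+r(a)+s(y)$. Suppose that it maps to zero in $K(L)$. The augmentation gives $m=0$. Its image $2a$ in $I/I^2\cong L^*$ then gives $a=0$, and finally $y=0$. So this subgroup maps isomorphically to $K(L)$, and it is the required section.
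\end{proof}

The forms $a\otimes a$ generate all forms. Hence any family of sheaves which is additive and natural up to equivalence, and which assigns $\cT$ to $\langle1\rangle$, agrees with ours up to equivalence.

\section{Deflations}\label{sec:deflations}

In \S\ref{ssec:defl}, we define deflations and prove a change of variables formula. The main result of the section is the reduction theorem of \S\ref{ssec:reduction}. In \S\ref{ssec:complements}, we use it to recover the sheaf of a lattice from its orthogonal complement.

\subsection{Restriction and deflation}\label{ssec:defl}

\begin{mydef}
Let $B$ be a lattice. A \emph{form over $B$} is a lattice $L$ with a symmetric bilinear form $b$ and a linear map $\pi\colon L\to B$. A morphism is a linear map preserving $b$ and $\pi$; it need not be injective. Set
\[
F_B(L)=\pi_*\cL_b\in\QCoh(\cE_B).
\]
By Proposition~\ref{prop:coherent}, this is a contravariant functor to the homotopy category, and we call $f^*=F_B(f)$ the \emph{restriction} along $f$. For $B=0$ we write $F(L)$, and regard this as a $\TMF$-module by (R1).
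\end{mydef}

The modules $F(L)$ are dualizable, as $\cE_L$ is proper and flat over $\M$. Write $\star$ for the convolution of a sheaf on $\cE_{B_0}\times\cE_{B_1}$ with a sheaf on $\cE_{B_1}\times\cE_{B_2}$.

\begin{lemma}\label{lem:kunneth}
Let $L$ be a form over $B_0\oplus B_1$ for which $L\to B_1$ is surjective, and let $L'$ be a form over $B_1\oplus B_2$. Give $L\times_{B_1}L'$ the sum of the two forms. Then there is a natural and associative equivalence
\[
F_{B_0\oplus B_1}(L)\star F_{B_1\oplus B_2}(L')\simeq F_{B_0\oplus B_2}(L\times_{B_1}L').
\]
\end{lemma}
\begin{proof}
As $L\to B_1$ splits, we have $\cE_L\times_{\cE_{B_1}}\cE_{L'}\simeq\cE_{L\times_{B_1}L'}$. Now combine base change and the projection formula with Proposition~\ref{prop:coherent}. For three factors, both composites are the K\"unneth map of the triple fiber product, followed by the isomorphism of line bundles from that proposition.
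\end{proof}

In particular $F_B(L\oplus L')\simeq F_B(L)\otimes F(L')$ for an orthogonal sum in which $L'$ maps to zero in $B$. Write $O_n$ for $\Z^n$ with the zero form and the zero map to $B$.

\begin{mydef}
Let $\dfl\colon F(O_1)\to\Sigma\TMF$ be the map taking the coefficient of $t$ in (R3). The \emph{deflation} along $L\oplus O_n\to L$ is
\[
\dfl=\mathrm{id}\otimes\dfl^{\otimes n}\colon F_B(L\oplus O_n)\to\Sigma^nF_B(L).
\]
\end{mydef}

Deflations commute with restrictions in $L$, and compose with one another up to sign.

\begin{lemma}[Change of variables]\label{lem:change}
Let $g$ be the endomorphism $(x,y)\mapsto(x,\ell(x)+Ay)$ of $L\oplus O_n$, where $\ell$ is linear and $A$ is any integer matrix. Then $\dfl\circ g^*=\det(A)\cdot\dfl$.
\end{lemma}
\begin{proof}
By the Smith normal form, $g$ is a composite of maps of two kinds: those which multiply one coordinate $y_i$ by an integer, and those which add to $y_i$ a linear function of the remaining variables. Deflating the coordinate $y_i$ first, we may assume that $n=1$.

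Multiplication by $m$ fixes $1\in\pi_0F(O_1)$ and acts by $m$ on $R^1p_*\cO_{\cE^\heartsuit}$. So $\dfl[m]^*t\in\pi_0\TMF$ has image $m$ in $\Z[j]$, and equals $m$ by (R2). This deals with the first kind.

Now let $g(x,y)=(x,y+\ell(x))$. This is an automorphism over $\cE_L$, from which the line bundle is pulled back. Thus $g^*$ is obtained by applying $\pi_*(\cL_b\otimes\ell^*(-))$ to the automorphism $\phi$ of
\[
\pr_{1*}\cO_{\cE^2}\simeq\cO_\cE\oplus\Sigma\cO_\cE
\]
induced by $(x,y)\mapsto(x,x+y)$. By (R2) and (R3),
\[
[\cO_\cE\oplus\Sigma\cO_\cE,\Sigma\cO_\cE]=\pi_{-1}F(O_1)\oplus\pi_0F(O_1)=\pi_0\TMF.
\]
So the map $\dfl\circ\phi$ is determined by its restriction to $x=0$, where $\phi$ is the identity.
\end{proof}

\subsection{Isotropic reduction}\label{ssec:reduction}

In equivariant $K$-theory, deflation kills every nontrivial character and sends the trivial one to $1$. The following is the elliptic version of this orthogonality relation.

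\begin{prop}\label{prop:reduction}
Let $(P,b)$ be a form over $B$, and let $\lambda\colon P\to\Z^n$ be a surjection with kernel $P_0$. Let $L$ be the group $P\times\Z^n$, mapping to $B$ through $P$, with the form
\[
\bigl((x,y),(x',y')\bigr)\mapsto b(x,x')+\lambda(x)\cdot y'+\lambda(x')\cdot y.
\]
Then restriction followed by deflation is an equivalence
\[
F_B(L)\to F_B(P_0\oplus O_n)\to\Sigma^nF_B(P_0).
\]
\end{prop}
\begin{proof}
First consider the hyperbolic form $H$ on $\Z^2$. Restriction to $x=0$ followed by deflation gives a map of sheaves on $\cE$
\[
\psi\colon\pr_{1*}\cL_H\to e_*p_*\cO_\cE\to\Sigma e_*\cO_\M.
\]
As $\cL_H=\cT_{x+y}\otimes\cT_x^{-1}\otimes\cT_y^{-1}$, the sheaf $\mathcal P=\pi_0\cL_H$ is the Poincar\'e bundle. It satisfies $\pr_{1*}\mathcal P=0$, and the restriction $R^1\pr_{1*}\mathcal P\to e_*R^1p_*\cO$ is an isomorphism; compare \cite[\S13]{Mum}. Indeed, the exact sequence of the divisor $y=0$ identifies $R\pr_{1*}\mathcal P$, up to a line bundle, with the complex $\cO\to\cO(e)$ in degrees $0$ and $1$. It follows that the source and target of $\psi$ have homotopy sheaves only in odd degrees, where both of the displayed maps are isomorphisms. So $\psi$ is an equivalence.

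In general, the line bundle on $\cE_L$ is $\cL_b\otimes\bigotimes_i(\lambda_i,y_i)^*\cL_H$. Its pushforward to $\cE_P$ is $\cL_b\otimes\bigotimes_i\lambda_i^*\pr_{1*}\cL_H$ by base change. As $\lambda$ is a split surjection, $\bigotimes_i\lambda_i^*e_*\cO_\M$ is the pushforward of the structure sheaf of $\cE_{P_0}$. The map in the statement is therefore the pushforward to $\cE_B$ of the equivalence $\cL_b\otimes\bigotimes_i\lambda_i^*\psi$.
\end{proof}

As a first consequence, we recover a calculation of \cite{GKMP}.

\begin{cor}\label{cor:unimodular}
If $U$ is unimodular, then there is an equivalence $o_U\colon\Sigma^{\kappa(U)}\TMF\to F(U)$, unique up to sign. In particular, $o_U$ is compatible up to sign with isometries and orthogonal sums.
\end{cor}
\begin{proof}
We have $F\langle-1\rangle=\Sigma^2\Gamma(\cO(-e))\simeq\Sigma^3\TMF$. Proposition~\ref{prop:reduction}, with $P=\langle1\rangle$ and $\lambda=\mathrm{id}$, gives $F(\langle1\rangle\oplus\langle-1\rangle)\simeq\Sigma\TMF$. Hence $F\langle1\rangle\simeq\Sigma^{-2}\TMF$. In general, $U\oplus\langle1\rangle\oplus\langle-1\rangle$ is odd and indefinite, and so is diagonalizable \cite[Ch.V]{Serre}. This proves existence. Uniqueness follows from (R2).
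\end{proof}

\subsection{Orthogonal complements}\label{ssec:complements}

\begin{construction}\label{con:epsilon}
Let $(U,b)$ be unimodular, let $K\subset U$ be a primitive sublattice with a chosen basis, and let $u_1,\dots,u_m\in U$. Regard $L=K^\perp$ as a form over $B=\Z^m$ by $\pi(x)=(b(x,u_i))_i$. Identify $K\times\Z^m$ with $\Z^n$, write its elements as $y=(y_K,y_B)$, and define $j\colon\Z^n\to U$ by $j(y)=y_K+\sum_i y_{B,i}u_i$. Let $Q$ be the group $B\times\Z^n$, projecting to $B$, with the form
\[
\bigl((z,y),(z',y')\bigr)\mapsto-b(jy,jy')-z\cdot y_B'-z'\cdot y_B.
\]
Note that $Q$ depends only on the form $j^*b$. Since $b(x,jy)=\pi(x)\cdot y_B$ for $x\in L$, the map
\[
L\oplus O_n\to U\oplus Q,\qquad(x,y)\mapsto\bigl(x+jy,(\pi x,y)\bigr)
\]
is a morphism of forms over $B$, where $U$ maps to zero in $B$. We define $\epsilon$ to be the composite
\[
F_B(Q)\xrightarrow{o_U\otimes\mathrm{id}}F_B(U\oplus Q)\to F_B(L\oplus O_n)\xrightarrow{\int}F_B(L)
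\]
in $\cH(\cE_B)$. From now on, we often leave suspensions implicit in the degree of a morphism.
\end{construction}

\begin{prop}\label{prop:epsilon}
The morphism $\epsilon$ is an isomorphism.
\end{prop}
\begin{proof}
Use the coordinates $(u,z,y)\mapsto(u+jy,(z,y))$ on $U\oplus Q$. The form then has the shape considered in Proposition~\ref{prop:reduction}. Here $P=U\times B$ carries the form pulled back from $U$, and
\[
\lambda(u,z)\cdot y=b(u,jy)-z\cdot y_B.
\]
The map $U\to K^*$ is surjective, because $U$ is unimodular and $K$ is primitive. So $\lambda$ is surjective, with kernel $\{(x,\pi x):x\in L\}$. The last two maps in $\epsilon$ are exactly those of Proposition~\ref{prop:reduction}.
\end{proof}

For definite lattices, the next statement is a spectral form of the duality between theta functions on complementary abelian subvarieties \cite{BNR}. It is also analogous to the level-rank dualities of \cite{LY}.

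\begin{cor}\label{cor:duality}
Let $K$ and $L$ be each other's orthogonal complements in a unimodular form $U$. Restricting $o_U$ along $L\oplus K\to U$ gives a perfect copairing $c\colon\Sigma^{\kappa(U)}\TMF\to F(L)\otimes F(K)$.
\end{cor}
\begin{proof}
Take $m=0$, so that $Q$ is $K$ with its form negated. Restriction to the diagonal followed by deflation gives a pairing of $F(K)$ with $F(Q)$, and $\epsilon$ is the resulting composite $F(Q)\to F(K)^\vee\xrightarrow{c}F(L)$. So the second map has a right inverse. Exchanging $K$ and $L$ shows that its dual has a right inverse too, and hence it is an equivalence.
\end{proof}

\section{Construction of the field theory}\label{sec:tqft}

We treat closed $3$-manifolds and $3$-manifolds with boundary together. We construct their sheaves in \S\ref{ssec:states}, and the maps between these in \S\ref{ssec:cobordisms}. In \S\ref{ssec:gluing}, we glue along surfaces and deduce the first two theorems.

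\subsection{The sheaf of a \texorpdfstring{$3$}{3}-manifold}\label{ssec:states}

Let $\mathsf H_g$ be the boundary connected sum of $g$ copies of $S^1\times D^2$, and put $\Sigma_g=\partial\mathsf H_g$. The cores of the solid tori, with their product framings, form a framed link in $\mathsf H_g$ and a basis of its first homology.

Let $M$ be a connected $3$-manifold, each of whose boundary components is identified with some $\Sigma_g$ (\emph{outgoing}) or $\ol\Sigma_g$ (\emph{incoming}). The boundary may be empty. Cap it off with the corresponding disjoint union $\mathsf H$ of handlebodies to obtain a closed manifold $\widehat M$, and set $B=H_1\mathsf H=\Z^m$. A \emph{filling} of $M$ is a filling $X$ of $\widehat M$.

Let $X^+$ be obtained from $X$ by attaching $2$-handles along the framed cores in $\mathsf H$, and put
\[
L_X=H_2(X^+)\cong H_2(X,\mathsf H).
\]
This is a lattice, and it carries the intersection form. The boundary map $L_X\to H_1\mathsf H$ is surjective. After changing its sign on the incoming components, we use it to make $L_X$ a form over $B$. If $M$ is closed, then $L_X=H_2X$.

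A \emph{stable diffeomorphism} from $X$ to another filling $X'$ is a diffeomorphism $f\colon X\#V\to X'\#V'$ which is the identity on the boundary, where $V$ and $V'$ are closed and simply connected. The following is Wall's argument \cite{Wall}; see also \cite{Gompf}.

\begin{lemma}\label{lem:wall}
Any two fillings of $M$ are stably diffeomorphic.
\end{lemma}
\begin{proof}
After adding copies of $\mathbf{CP}^2$ to one side, the signatures agree. There is then a $5$-dimensional cobordism between the fillings relative to their boundary. Make it simply connected by surgery, and trade handles until only $2$- and $3$-handles remain. The middle level is obtained from either end by surgery on nullhomotopic circles. It is therefore a connected sum of that end with $S^2$-bundles over $S^2$.
\end{proof}

A stable diffeomorphism induces an isomorphism in $\cH(\cE_B)$
\[
f^\natural\colon F_B(L_{X'})\cong F_B(L_{X'}\oplus H_2V')\cong F_B(L_X\oplus H_2V)\cong F_B(L_X),
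\]
where the outer isomorphisms use the generators of Corollary~\ref{cor:unimodular}.

\begin{prop}\label{prop:canonical}
The isomorphism $f^\natural$ depends only on $X$ and $X'$, and these isomorphisms form a transitive system.
\end{prop}
\begin{proof}
The manifold $\partial X^+$ is connected and depends only on $M$. Fix a filling $Y$ of its reverse, a basis of $K=H_2Y$, and $2$-chains in $Y$ which bound the boundaries of the $m$ cocore discs of $X^+$.

For any filling $X$, the form $U_X=H_2(X^+\cup Y)$ is unimodular. As $X^+$ and $Y$ are simply connected, the long exact sequences of the two pairs and Poincar\'e duality give exact sequences
\[
0\to L_X\to U_X\to K^*\to0,\qquad0\to K\to U_X\to L_X^*\to0.
\]
Thus $K$ is primitive and $L_X=K^\perp$. The cocores and the chosen chains define classes $u_i\in U_X$. With suitable orientations, intersection with these is the map $L_X\to B$. Proposition~\ref{prop:epsilon} now provides an isomorphism $\epsilon_X\colon F_B(Q)\to F_B(L_X)$.

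Extend a stable diffeomorphism $f$ by the identity over the handles and over $Y$. This gives an isometry
\[
U_X\oplus H_2V\cong U_{X'}\oplus H_2V'
\]
which respects $K$ and the classes $u_i$. By Lemma~\ref{lem:wall}, it follows that $Q$ is the same for all fillings. Construction~\ref{con:epsilon} is natural in such isometries, by Corollary~\ref{cor:unimodular}, and $\epsilon_{X\#V}=\epsilon_X\otimes o_{H_2V}$. Hence $f^\natural\epsilon_{X'}=\epsilon_X$. The resulting formula $f^\natural=\epsilon_X\epsilon_{X'}^{-1}$ proves both claims.
\end{proof}

\begin{mydef}
We define $Z(M)\in\cH(\cE_B)$ by the transitive system of objects $\Sigma^{-\kappa(L_X)}F_B(L_X)$. As $\kappa$ is additive, its transition maps have degree zero.
\end{mydef}

To check that a construction involving a filling is well defined on $Z(M)$, it is thus enough to check that it is compatible with stable diffeomorphisms.

\subsection{The span of a cobordism}\label{ssec:cobordisms}

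Let $M_0$ and $M_1$ be as above, with the same boundary. Let $W\colon M_0\to M_1$ be a connected cobordism which is a product over that boundary.

\begin{construction}\label{con:span}
Choose a filling $X$ of $M_0$ and a family $\gamma$ of $n$ disjoint framed circles in the interior of $W$. Write $W_\gamma$ for the result of surgery on $\gamma$. We require that
\[
X_1=X\cup_{M_0}W_\gamma
\]
be simply connected. This holds for every $X$ if $\gamma$ normally generates $\pi_1W$. After absorbing $\partial M_0\times[0,1]$ into the handlebodies, $X_1$ is a filling of $M_1$, and $X^+\subset X_1^+$.

The surgery creates $n$ disjoint spheres with trivial normal bundles, and these are disjoint from $X^+$. They define a span of forms over $B$
\[
L_X\longleftarrow L_X\oplus O_n\xrightarrow{\ \iota\ }L_{X_1}.
\]
We set $Z(W)=\dfl\circ\iota^*\colon Z(M_1)\to Z(M_0)$.
\end{construction}

\begin{prop}\label{prop:welldefined}
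The morphism $Z(W)$ does not depend on $X$ or $\gamma$, and it is functorial in $W$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:change}, the order and orientations of the spheres affect only the sign. Isotopies of $\gamma$ and diffeomorphisms of $W$ induce diffeomorphisms of $X_1$ compatible with $\iota$, and so have no effect.

Fix $X$. Any two families can be made disjoint, and their union is again allowed. It therefore suffices to see that nothing changes when one framed circle $\gamma'$ is added to $\gamma$. This circle is nullhomotopic in $X_1$, so it is isotopic there to a small unknot. The new filling is thus $X_1\#S$, where $S$ is an $S^2$-bundle over $S^2$, and the new sphere is a fiber of $S$. Let $i\colon O_1\to H_2S$ be the class of this fiber.

The cycles which define $\iota$ avoid $\gamma'$. The group $H_2(X_1^+\setminus\gamma')$ is the sum of $L_{X_1}$ and a copy of $\Z$ generated by the meridian of $\gamma'$, which becomes the fiber. So the new map has the form
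\[
\iota'\colon(L_X\oplus O_n)\oplus O_1\to L_{X_1}\oplus H_2S,\qquad(v,y)\mapsto\bigl(\iota(v),i(y+\ell(v))\bigr)
\]
for some linear function $\ell$. Lemma~\ref{lem:change} removes $\ell$, and gives
\[
\dfl\circ\iota'^*=(\dfl\circ\iota^*)\otimes(\dfl\circ i^*).
\]
By Proposition~\ref{prop:reduction}, with $P$ spanned by a section of $S$, the map $\dfl\circ i^*\colon F(H_2S)\to\Sigma\TMF$ is an equivalence. As $\kappa(H_2S)=1$, it is $\pm o_{H_2S}^{-1}$. This is exactly the factor which identifies the sheaves of $X_1\#S$ and $X_1$. So $Z(W)$ is independent of $\gamma$.

To compare two fillings of $M_0$, choose $\gamma$ so that $W_\gamma$ is simply connected. A stable diffeomorphism then extends by the identity over $W_\gamma$, and the extension commutes with $\iota$. So $Z(W)$ is independent of $X$.

For a cylinder we may take $\gamma$ to be empty, and we obtain the identity. Given $W'\colon M_1\to M_2$, compute $Z(W')$ using the filling $X_1$ and a family $\gamma'$ of $n'$ circles, and compute $Z(W\cup W')$ using $X$ and $\gamma\cup\gamma'$. The right leg of the span of $W\cup W'$ is then the composite
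\[
L_X\oplus O_n\oplus O_{n'}\to L_{X_1}\oplus O_{n'}\to L_{X_2}.
\]
Deflation along $O_{n'}$ commutes with $\iota^*$, so $Z(W\cup W')=Z(W)\circ Z(W')$.
\end{proof}

\subsection{Gluing and duality}\label{ssec:gluing}

\begin{prop}\label{prop:gluing}
Let $M\cup M'$ be obtained by gluing one outgoing boundary component $\Sigma_g$ of $M$ to one incoming component of $M'$. Then there is an isomorphism
\[
Z(M)\star Z(M')\cong Z(M\cup M'),
\]
where the convolution is over $\cE^g$. It is associative, and natural in cobordisms of $M$ and of $M'$.
\end{prop}
\begin{proof}
If $X$ and $X'$ are fillings, then $X''=X\cup_{\mathsf H_g}X'$ is simply connected and fills $M\cup M'$. The Mayer--Vietoris sequence gives $L_{X''}=L_X\times_{\Z^g}L_{X'}$. Intersection numbers in $L_X$ and $L_{X'}$ are computed from relative cycles whose boundaries are pushed off the cores along the framings. These framings agree on the two sides, so the form on $L_{X''}$ is the sum of the two forms. Lemma~\ref{lem:kunneth} now gives an associative isomorphism.

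Stable diffeomorphisms of $X$ and $X'$ glue, so this isomorphism is independent of the fillings. Given cobordisms $W$ and $W'$ with families $\gamma$ and $\gamma'$, use the family $\gamma\cup\gamma'$ on the glued cobordism. Its span is the fiber product over $\Z^g$ of the spans of $W$ and $W'$, which proves naturality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:extended}]
Propositions~\ref{prop:welldefined} and~\ref{prop:gluing} provide all the structure except the units. A filling of $\Sigma_g\times[0,1]$ is obtained from $\mathsf H_g\times[0,1]$ by surgery on the framed cores at time $\frac12$. Its lattice has a basis consisting of $g$ discs bounding the incoming cores, $g$ discs bounding the outgoing cores, and the $g$ new spheres. The form has the shape of Proposition~\ref{prop:reduction}, where $P=B=\Z^g\times\Z^g$ has the zero form and $\lambda(x,x')=x-x'$. Hence $Z(\Sigma_g\times[0,1])$ is isomorphic in $\cH(\cE^g\times\cE^g)$ to the structure sheaf of the diagonal, and in particular it is an invertible kernel.

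Cancelling one factor in the gluing isomorphism for two cylinders now gives the unit constraint, and the unit axioms follow from associativity; see \cite{Kock}. The last statement holds because capping off a sphere changes neither the fillings nor their lattices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:tqft}]
The functor is the case of Proposition~\ref{prop:welldefined} in which the boundary is empty. For (1), take $\gamma$ to be empty. For (3), apply Proposition~\ref{prop:gluing} with $g=0$.

For (2), a filling $X$ of $M$ has $\chi(X)=1+b_++b_-+b_1(M)$, and so
\[
\kappa(H_2X)=\tfrac12\bigl(\chi(X)-1-b_1(M)-5\sigma(X)\bigr).
\]
The degree of $Z(W)$ is $\kappa(H_2X_1)-\kappa(H_2X)-n$. The formula follows because $\chi$ and $\sigma$ are additive, while surgery on a circle preserves $\sigma$ and raises $\chi$ by $2$.

For (4), let $X$ and $Y$ fill $M$ and $\ol M$, and apply Corollary~\ref{cor:duality} to $H_2(X\cup Y)$. The resulting copairing $c_M$ is compatible with stable diffeomorphisms of $X$ and $Y$, and has degree $b_1(M)$ by the formula above. Write $W^t\colon\ol M_1\to\ol M_0$ for $W$ read backwards. Let $X$ fill $M_0$, let $Y$ fill $\ol M_1$, and choose $\gamma$ so that $W_\gamma$ is simply connected. Then both $(Z(W)\otimes1)c_{M_1}$ and $(1\otimes Z(W^t))c_{M_0}$ are obtained by restricting the generator along
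\[
H_2X\oplus O_n\oplus H_2Y\to H_2(X\cup W_\gamma\cup Y)
\]
and deflating. They are therefore equal.
\end{proof}

\section{Values of the field theory}\label{sec:values}

We evaluate $Z$ on closed manifolds in \S\ref{ssec:closed} and compare with theta series in \S\ref{ssec:theta}. In \S\ref{ssec:sharp}, we use the values on $1$- and $3$-handles to prove uniqueness and sharpness.

\subsection{Closed \texorpdfstring{$4$}{4}-manifolds}\label{ssec:closed}

\begin{proof}[Proof of Theorem~\ref{main:closed}(1)]
Choose $\gamma$ so that $X_\gamma$ is simply connected. Put $U=H_2X_\gamma$, and let $\iota\colon O_n\to U$ record the new spheres, so that $Z(X)=\dfl\iota^*o_U$. Let $X^\circ$ be the complement of the circles in $X$, which is also the complement of the spheres in $X_\gamma$. The pair $(X_\gamma,X^\circ)$ gives an exact sequence
\[
H_2X^\circ\to U\to\Z^n\to H_1X\to0,
\]
in which the middle map is the transpose of $\iota$.

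If $b_1(X)>0$, then $\iota$ has a kernel. So $\iota=\iota\circ A$ for a singular matrix $A$, and $Z(X)=0$ by Lemma~\ref{lem:change}.

Otherwise $\iota$ is injective. Write $\iota=\iota'\circ A$, where $\iota'$ is an isomorphism onto a primitive isotropic sublattice $N\subset U$. Then $|\det A|=|H_1X|$, and Lemma~\ref{lem:change} gives
\[
Z(X)=\pm|H_1X|\cdot\dfl\iota'^*o_U.
\]
Choose $P\subset U$ which maps isomorphically to $N^*$. Then $U_1=P+N$ is unimodular, so $U=U_0\oplus U_1$ with $U_0\cong N^\perp/N$. Proposition~\ref{prop:reduction} shows that $\dfl\iota'^*o_{U_1}=\pm1$, and hence $\dfl\iota'^*o_U=\pm\fd(U_0)$. Finally, $H_2X^\circ$ surjects onto both $N^\perp$ and $H_2X$, preserving intersection numbers. Dividing by radicals gives $U_0\cong H_2X/\mathrm{torsion}$.
\end{proof}

\begin{ex}\label{ex:gluck}
The hyperbolic form has $\fd(H)=\eta$; compare \cite{GKMP,LS}. Indeed, the transfer $t$ comes from a map of sheaves $\Sigma e_*\cO_\M\to\cO_\cE$ \cite{GM}, and its restriction to the trivial group is the class $\eta$ of the Lie framed circle. Pull this map back along the coordinate $x$ of $\cE^2$ and tensor it with $\cL_H$, which is trivial on $x=0$. We obtain an element of $\pi_1F(H)$ which restricts to $\pm t$ on $y=0$. It is a generator by Proposition~\ref{prop:reduction}, and its restriction to the origin is $\eta$.

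On the other hand, $\fd\langle1\rangle$ lies in $\pi_{-2}\TMF=0$. So $Z(S^2\times S^2)=\eta$ and $Z(\mathbf{CP}^2\#\ol{\mathbf{CP}}{}^2)=0$. These manifolds are the unions of two copies of $D^2\times S^2$ along the identity and along the Gluck twist. By functoriality, the Gluck twist acts nontrivially on $Z(S^1\times S^2)$.
\end{ex}

\subsection{Theta series}\label{ssec:theta}

\begin{proof}[Proof of Theorem~\ref{main:closed}(2)]
The line bundle $\pi_0\cL_b$ defines a principal polarization on each fiber of $\cE_U^\heartsuit\to\M^\heartsuit$. So its pushforward is a line bundle, and its higher direct images vanish. Thus $o_U$ gives a section $s$ of $\pi_0\cL_b\otimes\omega^{-d}$ which is nonzero on every fiber. The modular form underlying $\fd(U)$ is the restriction of $s$ to the origin.

Write $b=\sum n_i\,a_i\otimes a_i$ with $a_i\neq0$, and consider the Jacobi form of weight $-1$ and index $\frac12$
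\[
\varphi(\tau,z)=(y^{1/2}-y^{-1/2})\prod_{m\geq1}\frac{(1-q^my)(1-q^my^{-1})}{(1-q^m)^2},\qquad q=e^{2\pi i\tau},\quad y=e^{2\pi iz}.
\]
As $b$ is even, $\sum n_ia_i$ is divisible by $2$. Over $\mathbf C$, multiplication by $\prod_i\varphi(\tau,a_i(z))^{n_i}$ therefore identifies sections of $\pi_0\cL_b\otimes\omega^k$ with functions which transform as Jacobi forms of weight $k$ and index $b$, with no sign character. This respects restriction to the origin, up to sign. The function
\[
\vartheta(\tau,z)=\Delta^{-d/8}\sum_{v\in U}q^{b(v,v)/2}e^{2\pi i\,b(v,z)}
\]
has weight $-d$ and index $b$, and is nonzero on every fiber. So $s/\vartheta$ is a nowhere vanishing modular function. Setting $z=0$ shows that it is meromorphic at the cusp, and hence it is a constant $\alpha$.

The formal group of the Tate curve over $\Z(\!(q)\!)$ is the formal multiplicative group, and $y^{1/2}\varphi$ is a coordinate on it. It follows that the Taylor expansion of $s$ at the origin lies in $\Z(\!(q)\!)[[y_1-1,\dots,y_d-1]]$. It is nonzero modulo each prime $\ell$, because $s$ is a nonzero section on the abelian variety over $\mathbf F_\ell(\!(q)\!)$. The expansion of $\vartheta$ is integral and has a coefficient equal to $1$. So $\alpha$ is an integer divisible by no prime, and $\alpha=\pm1$.
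\end{proof}

\subsection{Uniqueness and sharpness}\label{ssec:sharp}

The values stated in Example~\ref{ex:handles} can be read off from Construction~\ref{con:span}. For $W_1$, use the filling $D^4$ and surger the core of $D^4\cup W_1=S^1\times D^3$. For $W_3$, use the filling $D^2\times S^2$ and no circles.

\begin{proof}[Proof of Theorem~\ref{main:sharp}]
Each of $W_1$ and $W_3$ is cancelled by a $2$-handle, on which $Z'$ and $Z$ agree. It follows that $Z'(W_1)$ and $Z'(W_3)$ have the same degrees as $Z(W_1)$ and $Z(W_3)$. They are therefore maps
\[
\TMF\oplus\Sigma\TMF\to\Sigma\TMF,\qquad\TMF\to\TMF\oplus\Sigma\TMF.
\]
As $\pi_{-1}\TMF=0$, these are multiples of deflation and inflation by elements of $\pi_0\TMF$. The cancellation forces both multiples to be $\pm1$. So $Z'$ agrees with $Z$ on $W_1$ and $W_3$.

(1) Every morphism of $\Cob$ is a composite of $1$-, $2$-, and $3$-handles with connected intermediate levels. Up to mapping cylinders, a $1$- or $3$-handle is then the connected sum of a cylinder with $W_1$ or $W_3$. Hence $Z'=Z$.

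(2) The complement of two balls in $S^1\times S^3$ is $W_1\cup W_3$, which acts by $\dfl1=0$. So any extension vanishes on $S^1\times S^3$. However, a symmetric monoidal functor sends this manifold to the dimension of $Z'(S^3)=\TMF$, which is $1$.

For the last claim, let $M=S^1\times S^2$ and $W=W_3\cup W_1\colon M\to M$. This acts by the map $\phi$ of odd degree with $\phi(t)=1$ and $\phi(1)=0$. The endomorphisms $W\#(M\times[0,1])$ and $(M\times[0,1])\#W$ of $M\#M$ commute in $\Cob$. A lift of $Z$ would send them to $\pm\phi\otimes1$ and $\pm1\otimes\phi$. These anticommute, and their product sends $t\otimes t$ to the element $\pm1\otimes1$ of infinite order. So they do not commute for any choice of signs.
\end{proof}

\end{document}
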